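\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem\hskip 5mm}[section]
\newtheorem{prop}[thm]{Proposition\hskip 5mm}
\newtheorem{lem}[thm]{Lemma\hskip 5mm}
\newtheorem{notn}[thm]{Notation\hskip 5mm}
\newtheorem{defn}[thm]{Definition\hskip 5mm}

\def\vf{{\varphi}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\GL{\mathrm{GL}}
\def\Bil{\mathrm{Bil}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Spec{\mathrm{Spec}\,}
\def\dv{\mathrm{div}\,}
\def\even{{\rm even}}
\def\odd{{\rm odd}}
\def\ndeg{{\rm ndeg}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\cA{{\mathcal A}}
\def\cU{{\mathcal U}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\def\ft{{\mathfrak t}}
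\def\fu{{\mathfrak u}}
\def\fz{{\mathfrak z}}

\begin{document}

\begin{center}
{\bf INVARIANTS OF THE GROUP PRESERVING A BILINEAR FORM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We solve Hilbert's fourteenth problem for the isometry group
$G$ of an arbitrary bilinear form on a space $V$ of characteristic 0: the
$G$-invariants of every rational $\GL(V)$-module form a finitely generated
Cohen--Macaulay algebra. Finite generation persists in large
characteristic, and fails for the group preserving two forms.
\end{abstract}

\section{Introduction}

Let $V$ be a finite dimensional vector space over a field $F$, let $\vf$ be
any bilinear form on $V$, and let $G=G(V)$ be its isometry group. Our aim is
to extend to $G$ the finiteness theorem of classical invariant theory.

If $\vf$ is zero, or is non-degenerate and symmetric or alternating, then
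$G$ is a classical group. Its polynomial invariants of any number of vectors
and covectors form a finitely generated algebra \cite{We}, which in
characteristic 0 is Cohen--Macaulay \cite{HR}. The structure of $G$ for a
general form was worked out by F. Szechtman \cite{Sz} and D. Djokovi\'c
\cite{Dj}, starting from the decomposition
$$
V=V_\odd\perp V_\even\perp V_\ndeg
$$
of P. Gabriel \cite{Ga} and from the work of C. Riehm \cite{Ri}. Here
$V_\ndeg$ is non-degenerate, while $V_\odd$ and $V_\even$ are sums of
indecomposable degenerate spaces, or Gabriel blocks, of odd and even size.
In general $G$ is far from reductive, so Hilbert's theorem does not apply. A
single block of size $2s+1$ already has the vector group ${\mathbb G}_a^s$
as unipotent radical. Vector groups are the source of the counterexamples to
Hilbert's fourteenth problem found by M. Nagata \cite{Na} ($s=13$), S. Mukai
\cite{Mu} ($s=3$) and, very recently, J. Tevelev \cite{Te} ($s=2$).

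We show that the classical statements nevertheless hold for every form.
Suppose $F$ has characteristic 0 and let $\cX$ be any affine
$\GL(V)$-variety, for instance $V^{\oplus a}\oplus (V^*)^{\oplus b}$.
According to Theorem \ref{main},
\begin{center}
{\em the algebra $F[\cX]^G$ is finitely generated, and if $\cX$ is smooth\\
it has rational singularities, so it is Cohen--Macaulay.}
\end{center}
In the usual terminology, $G$ is a Grosshans subgroup of $\GL(V)$. This
remains true when the characteristic is large compared to $\dim V$ (Theorem
\ref{charp}). It is false for the group preserving two bilinear forms
(Theorem \ref{two}).

Some cases follow from known results, for which we refer to \cite{Gr,Ar}. If
$V_\odd=0$ then $G$ is the centralizer of a nilpotent element in a reductive
group. Nilpotent orbits have even dimension, so finite generation follows
from the codimension 2 criterion of F. Grosshans. For such centralizers even
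generators are sometimes known, by the theorem of Th. Vust \cite{KP} and its
partial extension \cite{LX} to the other classical types. Blocks of size 1
only contribute a general linear group and the unipotent radical of a
parabolic subgroup, which Grosshans' theory also covers. The difficulty lies
in the odd blocks of size at least 3. The congruence class of the block of
size 3 has dimension 7, and its boundary contains the 6-dimensional variety
of forms with non-zero radical, so the criterion fails for its closure. The
theorem of F. Knop \cite{Kn} is confined to homogeneous spaces of complexity
at most one. We know of no earlier result covering arbitrary $V_\odd$.

Birational geometry has been used before on Hilbert's problem, notably in
\cite{Mu,CT}. Our approach is to find a log Calabi--Yau structure on a
resolution of the congruence class of $\vf$, and then to appeal to the
minimal model program \cite{BCHM}.

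Section 2 fixes notation and recalls what we need from \cite{Sz}. Section 3
has two lemmas on matrix pencils, and section 4 extracts from \cite{BCHM} the
finiteness criterion to be used.

The next two sections treat the two halves of $V$ separately. Section 5
attaches to $V_\odd$ a log canonical pair on a space of triangular pencils,
and locates its centers. Section 6 attaches to $V_\even\perp V_\ndeg$ a log
terminal pair. This amounts to the convergence of an orbital integral
(Theorem \ref{integral}).

Section 7 puts the halves together. The resulting pair is only log canonical,
which is not enough. The decisive point is that the subspace $V_\infty$ of
\cite{Sz}, together with its orthogonal, admits no deformation at a general
point of any log canonical center (Lemma \ref{rigid}). This provides the
sections needed to perturb the pair into a log terminal one (Theorem
\ref{CY}). The main results are deduced in section 8, and section 9 gives the
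counterexample for two forms.

\section{Generalities}

Until section 8 the ground field is $\C$. We write $\Gamma=\GL(V)$, which
acts on the space $\Bil(V)$ of bilinear forms by
$(g\psi)(v,w)=\psi(g^{-1}v,g^{-1}w)$. The orbit of $\vf$ is denoted by
$O\cong\Gamma/G$. A prime indicates the transpose of a matrix or a form.

A Gabriel block of size $k$ has a basis $e_1,\dots,e_k$ such that
$\vf(e_{i+1},e_i)=1$, all other values of $\vf$ on the basis being 0. We put
$$
W=V_\even\perp V_\ndeg,\quad m=\dim W,
$$
and write $V_\odd$ as an orthogonal sum of $r\geq 0$ blocks of sizes
$2s_j+1$, where $s_1\leq\cdots\leq s_r$. Let $X_j$ and $Y_j$ be spanned by the
basis vectors of the $j$-th block having odd and even index, respectively.
Thus $\dim X_j=s_j+1$, $\dim Y_j=s_j$ and
$$
V=X\oplus W\oplus Y,\quad X=\bigoplus X_j,\quad Y=\bigoplus Y_j.
$$
In the notation of \cite{Sz}, $X=V_\infty$ and $X\oplus W={}^\infty V$.
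Symbols such as $X_{\leq j}$ and $Y_{>j}$ stand for partial sums. We set
$d_j=s_1+\cdots+s_j$ and $d=d_r$.

The following is contained in sections 3--7 and 10 of \cite{Sz}.

\begin{thm}
\label{structure} (a) The subspaces $X(s)=\bigoplus_{s_j\leq s}X_j$ are
$G$-invariant. Let $N$ be the kernel of the action of $G$ on
$\bigoplus_s X(s)/X(s-1)$. Then $G=N\rtimes E$ with $E=\prod_s\GL_{n_s}$,
where $n_s$ is the number of blocks of size $2s+1$. The group $E$ acts on
$X(s)/X(s-1)=\C^{n_s}\otimes\C^{s+1}$ through the natural action of
$\GL_{n_s}$ on the first factor.

(b) $\dim G=\dim G(W)+\dim E+r(m+d)+\sum_{s_i<s_j}(s_j-s_i+1)$.
\end{thm}

We also require the language of pairs \cite{Ko,La}. A {\em pair} $(S,\Delta)$
will consist of a smooth variety $S$ and a formal sum
$\Delta=\Delta'+\sum c_i\fa_i$, where $\Delta'$ is a $\Q$-divisor, {\em not
necessarily effective}, the $\fa_i$ are non-zero ideal sheaves, and the
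$c_i\geq0$ are rational. If $v$ is the valuation of a prime divisor on a
smooth birational model $S_1\to S$, its log discrepancy is
$$
a(v,\Delta)=1+v(K_{S_1/S})-v(\Delta')-\sum c_iv(\fa_i).
$$
The pair is {\em lc} (log canonical) if all these numbers are $\geq0$, and
{\em klt} (Kawamata log terminal) if they are all $>0$. It suffices to test
the divisors on one log resolution. An {\em lc center} of an lc pair is the
center on $S$ of some $v$ with $a(v,\Delta)=0$. There are finitely many of
them: they are the images of the components of the intersections of the
divisors of log discrepancy 0 on a log resolution.

\section{Lemmata}

A {\em pencil} is a pair $f=(A,B)$ of linear maps with common source and
common target. Its value at $t\in\PP^1$ is $f(t)=A+tB$, with $f(\infty)=B$.
The group $\GL_2$ acts on pencils by forming linear combinations of $A$ and
$B$.

\begin{lem}
\label{nohom} Let $f$ and $g$ be pencils and let $\Sigma\subset\PP^1$ be
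finite. Suppose that $f(t)$ is surjective for all $t\notin\Sigma$, and that
$g(t)$ is injective for all $t\in\Sigma$ and for some $t\notin\Sigma$. If $u$
and $\tilde u$ are linear maps with $g(t)u=\tilde uf(t)$ for all $t$, then
$u=0$ and $\tilde u=0$.
\end{lem}

\noindent{\it Proof.} The pencil $g$ restricts to a pencil $h$ from the image
of $u$ to that of $\tilde u$. The map $h(t)$ is surjective whenever $f(t)$
is, and injective whenever $g(t)$ is. Hence $h$ is square, and then $h(t)$ is
invertible for every $t\in\PP^1$. Thus $\det h$ is a binary form without
zeros. Its degree, which is the size of $h$, must be 0.

\begin{defn} Let $(A,B)$ be a pencil of $s\times(s+1)$ matrices.
Multiplication by $A+tB$ maps the polynomial vectors of degree $<s$ to those
of degree $\leq s$. Both spaces have dimension $s(s+1)$, and we denote the
determinant of this map by $D(A,B)$. If $s=0$ then $D=1$.
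\end{defn}

\begin{lem}
\label{resultant} (a) $D$ is a semi-invariant of $\GL_2$, and
$$D(gAh^{-1},gBh^{-1})=(\det g)^{s+1}(\det h)^{-s}D(A,B).$$

(b) If $D(A,B)\neq0$ then all values of the pencil are surjective.
\end{lem}

\noindent{\it Proof.} Part (a) is clear once polynomials in $t$ are viewed as
binary forms. The Kronecker canonical form of an $s\times(s+1)$ pencil
contains a block $L_k=((I_k\;0),(0\;I_k))$ with $k\leq s$, and $L_k$ kills a
non-zero polynomial vector of degree $k$. If $D\neq0$ then $k=s$, so the
pencil is equivalent to $L_s$. This gives (b).

\section{A criterion for finite generation}

The next result is a consequence of \cite{BCHM}. It matters for us that
$\Delta$ may have negative coefficients outside $\Omega$.

\begin{thm}
\label{criterion} Let $p:S\to\cA$ be a projective morphism from a smooth
variety to an affine variety, and let $\Omega\subseteq S$ be open. Suppose
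that a general fiber of $S\to p(S)$ is a Fano variety (possibly a point)
contained in $\Omega$. Suppose also that there is a $\Q$-divisor $\Delta$,
effective on $\Omega$, such that $(S,\Delta)$ is klt and
$K_S+\Delta\sim_\Q0$. Then

(a) $\C[\Omega]$ is finitely generated and has rational singularities.

(b) For any line bundles $L_1,\dots,L_k$ on $\Omega$ the algebra
$\bigoplus_{n\in\Z^k}H^0(\Omega,L_1^{n_1}\otimes\cdots\otimes L_k^{n_k})$ is
finitely generated.
\end{thm}

\noindent{\it Proof.} We may take $\cA=\Spec\C[S]$. Let $b:S_1\to S$ be a log
resolution of $\Delta$ and of $S\setminus\Omega$, and write
$K_{S_1}+\Delta^*=b^*(K_S+\Delta)$. Choose a rational number $c\in(0,1)$
larger than every coefficient of $\Delta^*$. Let $\Delta_1$ be obtained from
$\Delta^*$ by raising to $c$ the coefficients of all exceptional divisors and
of all components of $b^{-1}(S\setminus\Omega)$. Then $\Delta_1$ is effective,
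$(S_1,\Delta_1)$ is klt, and
$$
K_{S_1}+\Delta_1\sim_\Q F_1,\quad\text{where } F_1=\Delta_1-\Delta^*\geq 0.
$$
The complement $\Omega_0$ of the support of $F_1$ is isomorphic to an open
subset of $\Omega$ whose complement has codimension $\geq2$. Over $\Omega$ we
have $\Delta_1\geq\epsilon b^*\Delta$ for small $\epsilon>0$, and $\Delta$ is
ample on a general fiber. Hence $\Delta_1$ is big over $\cA$.

By \cite[Corollaries 1.4.2 and 3.9.2]{BCHM}, a $(K_{S_1}+\Delta_1)$-minimal
model program with scaling over $\cA$ ends with a $\Q$-factorial, possibly
singular, klt pair $(S_2,\Delta_2)$ on which the transform $F_2$ of $F_1$ is
semiample. Every contracted curve is negative on the transform of $F_1$, so it
lies in its support. No divisor is extracted. Therefore
$U=S_2\setminus\mathrm{Supp}\,F_2$ contains $\Omega_0$ as an open subset with
complement of codimension $\geq2$. In particular $\C[U]=\C[\Omega]$.

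A multiple of $F_2$ is the pull-back of a hyperplane under a projective
morphism $S_2\to\cA\times\PP^l$, so $U$ is projective over $\cA\times\A^l$.
It follows that $\C[U]$ is finitely generated and that
$q:U\to T=\Spec\C[U]$ is projective, with $q_*\cO_U=\cO_T$.

Write $\Delta_2\sim_\Q H+\Xi$ with $H$ ample and $\Xi\geq0$. For small
$\epsilon>0$ the effective divisor $\Theta=(1-\epsilon)\Delta_2+\epsilon\Xi$
is klt, and on $U$ we have $-(K_U+\Theta)\sim_\Q\epsilon H$. By
Kawamata--Viehweg vanishing, $Rq_*\cO_U=\cO_T$. As $U$ has rational
singularities, so does $T$ \cite[Theorem 1]{Kov}. This proves (a).

For (b), extend the $L_i|_{\Omega_0}$ to Weil divisors on $U$, which does not
change the algebra. If $L$ is one of the $\pm L_i$ and $l$ is large, then
$L/l+\epsilon H/2$ is ample. Hence
$L/l\sim_\Q K_U+\epsilon H/2+\Theta_L$ with $\Theta_L\geq0$ and
$(U,\epsilon H/2+\Theta_L)$ klt, provided $H$ is chosen general. By
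\cite[Corollary 1.1.9]{BCHM}, the ${\mathbb N}^{2k}$-graded section ring of
suitable multiples of these $2k$ divisors is finitely generated. Hence so is
that of the $\pm L_i$ themselves, and the algebra in (b) is a quotient of it.

\section{The log canonical pair attached to $V_\odd$}

Let $\cP$ be the vector space of all pencils $(A,B):X\to Y^*$ that send
$X_{\leq j}$ into $Y^*_{\leq j}$ for every $j$. In our bases $A$ and $B$ are
block upper triangular, with diagonal blocks of sizes $s_j\times(s_j+1)$.

\begin{notn} Let $D_j\in\C[\cP]$ be the polynomial $D$ of the $j$-th diagonal
block. From now on $D=D_1\cdots D_r$. Let $A_{\leq j}$ and $B_{\leq j}$ be
the upper left corners of size $d_j\times(d_j+j)$. Let $\fa_j$ be the ideal
generated by the minors of size $d_j$ of all matrices
$A_{\leq j}+tB_{\leq j}$, $t\in\PP^1$. A minor of size 0 equals 1.
\end{notn}

We shall exhibit a polynomial with square-free initial term. This device is
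familiar from the work of A. Knutson \cite{Knu} on Frobenius splitting.

\begin{prop}
\label{lc} The pair $(\cP,\,\dv D+2\fa_1+\cdots+2\fa_r)$ is lc.
\end{prop}

\noindent{\it Proof.} Let $B^\sharp$ be obtained from $B$ by reversing the
order of the basis of each $X_j$ and each $Y_j$. Let $\alpha_j$ and $\beta_j$
be the minors of $A_{\leq j}$ and $B^\sharp_{\leq j}$ on the last $d_j$
columns. Both lie in $\fa_j$, so it suffices to show that $(\cP,\dv f)$ is
lc, where
$$
f=D\prod_{j=1}^r\alpha_j\beta_j.
$$
We select the terms of largest weight for the following three weights in
succession.
\begin{itemize}
\item[$w_1$:] An entry of $A$ in the $p$-th row of its block has weight $p$.
The entries of $B$ have weight 0.
\item[$w_2$:] An entry of $B$ in the $q$-th column of its block has weight
$q$. The entries of $A$ have weight 0.
\item[$w_3$:] The $(p,q)$ entry of the whole matrix $A$, or $B^\sharp$, has
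weight $pq$.
\end{itemize}
By the rearrangement inequality, $w_3$ selects the diagonal term of any minor
of $A$ or $B^\sharp$, provided this term is not zero.

{\sc Step I:} The minors $\alpha_j$ and $\beta_j$.

These are homogeneous for $w_1$ and $w_2$. The diagonal term of $\alpha_j$ is
the product of the entries $(p,p+j)$, $1\leq p\leq d_j$. Suppose row $p$ is
the $p_0$-th row of block $i\leq j$. Counting from the first column of block
$i$, column $p+j$ is in position $p_0+j-i+1>p_0$. So our entry lies strictly
above the main diagonal of a diagonal block, or else to the right of that
block. In particular it is not identically zero. Different pairs $(p,j)$ give
different entries. The same holds for the $\beta_j$ and $B^\sharp$.

{\sc Step II:} The polynomials $D_j$.

Here $s=s_j$, and $A,B$ denote the $j$-th diagonal blocks. For subsets $I,J$
of $\{1,\dots,s\}$ with $|I|+|J|=s+1$, let $[I|J]$ be the determinant formed
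by the rows $I$ of $A$ and the rows $J$ of $B$. In the matrix defining $D_j$,
the columns of degree $e$ meet the rows of degree $e$ in $A$, and those of
degree $e+1$ in $B$. Laplace expansion along these $s$ groups of columns gives
$$
D_j=\sum\pm\prod_{e=0}^{s-1}[I_e\,|\,\{1,\dots,s\}\setminus I_{e+1}],
$$
the sum being over all sequences of subsets $I_0,\dots,I_s$ with $|I_e|=s-e$.
The weight $w_1$ selects the single summand with $I_e=\{e+1,\dots,s\}$. In its
$e$-th factor, $w_2$ assigns the last $e+1$ columns to $B$ and the first $s-e$
to $A$. Then $w_3$ selects
$$
\prod_{c=1}^{s-e}A_{e+c,\,c}\ \prod_{c=1}^{e+1}B^\sharp_{s+1-c,\,e+2-c}.
$$
The row index exceeds the column index by $e$ in the first product, and by
$s-1-e$ in the second. So these entries lie on or below the main diagonal,
and different values of $e$ give different entries.

{\sc Step III:} Conclusion.

By Steps I and II, for a suitable combination of $w_1,w_2,w_3$ the initial
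form of $f$ is a square-free monomial $f_0$, up to sign. Rescaling the
variables gives a family of polynomials with special member $f_0$, all of
whose other members are linearly equivalent to $f$ up to a scalar. Since
$(\cP,\dv f_0)$ is lc, semicontinuity of the log canonical threshold
\cite[\S8]{Ko} shows that $(\cP,\dv f)$ is lc at the origin. As $f$ is
homogeneous, it is lc everywhere.

\begin{defn} Let $C$ be a Gram matrix of $\vf|_W$ and let $\Lambda$ be the
set of $t\in\PP^1$ for which $C+tC'$ is singular. Since $W$ has no odd blocks,
$\Lambda$ is finite. A pencil in $\cP$ is {\em admissible} if the set $\Sigma$
of points at which it is not surjective is finite, and
$$
\Sigma\cap\Lambda=\emptyset,\quad \Sigma\cap\Sigma^{-1}=\emptyset.
$$
\end{defn}

The pair we actually need omits the term $2\fa_r$. The room so gained gives
control of the centers.

\begin{prop}
\label{centers} Let $\Delta_\cP=\dv D+2\sum_{j<r}\fa_j$. Then
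$(\cP,\Delta_\cP)$ is lc. Each of its lc centers lies in $\{D=0\}$ and
contains an admissible pencil.
\end{prop}

\noindent{\it Proof.} We may assume $r\geq1$. Proposition \ref{lc} gives
$a(v,\Delta_\cP)\geq2v(\fa_r)\geq0$ for all $v$. So the pair is lc, and
$\fa_r$ does not vanish identically on an lc center ${\mathcal C}$. Thus
${\mathcal C}$ contains a pencil whose set $\Sigma$ is finite. The connected
group $\GL_2$ preserves $\Delta_\cP$, and hence each of the finitely many lc
centers. It moves $\Sigma$ by M\"obius transformations, so a general translate
of our pencil is admissible. Finally, by Lemma \ref{resultant}(b) all the
$\fa_j$ are trivial where $D\neq0$, whence $D$ vanishes on ${\mathcal C}$.

\section{The log terminal pair attached to $V_\even\perp V_\ndeg$}

\subsection{Convergence of an orbital integral}

We use the following known facts. Let $M$ be a complex reductive group with
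Lie algebra $\fm$, let $T$ be a maximal torus with Lie algebra $\ft$, and let
$\pi$ be the product of the positive roots. The centralizer $M_\xi$ of any
$\xi\in\fm$ is unimodular, and the orbital integrals of any
$f\in C_c^\infty(\fm)$ converge \cite{Ra}. The function
$$
F_f(H)=|\pi(H)|^2\int_{M/T}f(hHh^{-1})\,dh
$$
extends smoothly from the regular elements to all of $\ft$. For each nilpotent
$\nu\in\fm$ there is a differential operator $\partial$ with constant
coefficients on the real vector space $\ft$ such that
\begin{equation}
\label{limit}
\int_{M/M_\nu}f(h\nu h^{-1})\,dh=(\partial F_f)(0),\quad f\in C_c^\infty(\fm).
\end{equation}
This is the limit formula for complex groups; see \cite{HK,Ro}, and also
\cite{Boz}. It is usually stated for connected semisimple groups. The general
case follows by restricting to $[\fm,\fm]$ and averaging over the components
of $M$.

\begin{thm}
\label{integral} The group $G(W)$ is unimodular and its elements have
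determinant $\pm1$. For every non-negative $\Phi\in C_c^\infty(M_m(\C))$ we
have
$$
\int_{G(W)\backslash\GL_m}\Phi(g'Cg)\,|\det g|^{2(m+1)}\,dg<\infty.
$$
\end{thm}

\noindent{\it Proof.} Choose $c\in\C$ outside $\Lambda\cup\{\pm1\}$. The linear
automorphism $\psi\mapsto\psi+c\psi'$ of $M_m(\C)$ commutes with congruence,
so we may assume that $C$ is invertible.

{\sc Step I:} The semisimple part of $C$.

The asymmetry $\tau=\psi^{-1}\psi'$ of an invertible matrix $\psi$ is an
isometry of $\psi$. If $\xi'\psi+\psi\xi=0$ then $\xi$ commutes with $\tau$,
and $\psi\exp\xi$ has asymmetry $\tau\exp(-2\xi)$. Write the Jordan
decomposition of the asymmetry of $C$ as $\sigma\exp(-2\nu)$, with $\sigma$
semisimple and $\nu$ nilpotent. Then $C=C_0\exp\nu$, where $C_0$ has asymmetry
$\sigma$ and $\nu$ belongs to the Lie algebra $\fm$ of the isometry group $M$
of $C_0$.

The form $C_0$ puts the eigenspaces $W_\lambda$ and $W_{1/\lambda}$ of
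$\sigma$ in duality. It is symmetric on $W_1$ and alternating on $W_{-1}$.
Hence its congruence class is determined by the numbers $\dim W_\lambda$, and
$M$ is a product of general linear, orthogonal and symplectic groups.
Moreover, we may choose the basis so that $C_0$ is antidiagonal.

The automorphism $\theta(\xi)=-C_0^{-1}\xi'C_0$ of $\mathfrak{gl}_m$ has fixed
space $\fm$. It is semisimple, as $\theta^2=\mathrm{Ad}\,\sigma$. It preserves
the diagonal matrices, the space $\fu$ of strictly upper triangular matrices,
and $\fu'$. The diagonal matrices in $\fm$ form a Cartan subalgebra $\ft$, all
of whose elements have trace 0, and $\fm\cap\fu$ is the sum of the positive
root spaces.

{\sc Step II:} Descent to $\fm$, in the manner of Harish-Chandra.

Take $\rho>0$ so small that the map $(\lambda,z)\mapsto\lambda e^{-2z}$ is
injective when $\lambda$ is an eigenvalue of $\sigma$ and $|z|<\rho$. On its
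image define $\ell(\lambda e^{-2z})=z$, so that $\ell(1/w)=-\ell(w)$. Let
$\fm_\rho$ consist of the elements of $\fm$ whose eigenvalues have modulus
$<\rho$. Let $\cU$ be the open set of invertible matrices whose asymmetry has,
for each $\lambda$, exactly $\dim W_\lambda$ eigenvalues of the form
$\lambda e^{-2z}$, $|z|<\rho$.

Let $\psi\in\cU$ have asymmetry $\tau$. Since $\psi^{-1}\tau'\psi=\tau^{-1}$,
the matrix $\xi=\ell(\tau)$ satisfies $\xi'\psi+\psi\xi=0$. The asymmetry of
$\psi\exp(-\xi)$ is similar to $\sigma$. Thus $\psi\mapsto\psi\exp(-\xi)$ is an
equivariant holomorphic map from $\cU$ onto the class of $C_0$, and its fiber
over $C_0$ is $C_0\exp\fm_\rho$. It follows that
$$
\fm_\rho\times\GL_m\to\cU,\quad(\xi,g)\mapsto g'C_0\exp(\xi)g,
$$
is a principal bundle for the action $h(\xi,g)=(h\xi h^{-1},hg)$ of $M$. In
particular $G(W)=M_\nu$, which gives the first sentence of the theorem.

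For $f\in C_c^\infty(\GL_m)$ and generic $H\in\ft$ near 0 put
$$
I(f)=\int_{M_\nu\backslash\GL_m}f(g'Cg)\,dg,\qquad
I_H(f)=\int_{T\backslash\GL_m}f(g'C_0\exp(H)g)\,dg.
$$
We claim that, with suitable normalizations of the measures,
\begin{equation}
\label{descent} I(f)=\partial\big(|\pi(H)|^2I_H(f)\big)\big|_{H=0}.
\end{equation}
Multiplying $f$ by a bump function of the characteristic polynomial of the
asymmetry, we may assume that $f\in C_c^\infty(\cU)$. Then $f$ is the integral
along the fibers of some $\alpha\in C_c^\infty(\fm_\rho\times\GL_m)$. By
Fubini's theorem, $I(f)$ and $I_H(f)$ are the orbital integrals at $\nu$ and
$H$ of the function $\xi\mapsto\int\alpha(\xi,g)\,dg$ on $\fm$. So
(\ref{descent}) follows from (\ref{limit}).

{\sc Step III:} Computation of $I_H(f)$.

Use the Iwasawa decomposition $g=tuk$, $dg=dt\,du\,dk$, where $t$ lies in the
diagonal torus $T_m$, $u$ is upper unitriangular and $k$ is unitary. Let $\fz$
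be the space of matrices supported strictly below the antidiagonal, and put
$a=tC_0t\exp H$. The map $u\mapsto u'au$ takes values in $a+\fz$. Its
differential at 1 is
$$
\fu\to\fz,\quad\xi\mapsto a(\xi-\theta_a\xi),\quad\text{where }
\theta_a\xi=-a^{-1}\xi'a.
$$
Now $\theta_a$ is conjugate under $\mathrm{Ad}\,t$ to
$\mathrm{Ad}(\exp(-H))\theta$. Splitting $\fu$ into $\fm\cap\fu$ and the other
eigenspaces of $\theta$, we see that $\det(1-\theta_a|_\fu)$ is $\pi(H)$ times
a holomorphic function of $H$ that is non-zero at 0. Left multiplication by
$a$, from $\fu$ to $\fz$, has determinant $\pm\prod_i a_{m+1-i,i}^{\,m-i}$.
This is $(\det t)^{m-1}$ times a nowhere zero function of $H$.

For generic $H$ near 0 the differential is thus invertible. Orbits of
unipotent groups on affine varieties are closed, and their stabilizers are
connected, so $u\mapsto u'au$ is an isomorphism onto $a+\fz$. Its Jacobian is
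constant, because the group acts on $a+\fz$ preserving volume. Writing
$\bar f(\psi)=\int f(k'\psi k)\,dk$, we obtain
\begin{equation}
\label{abel} |\pi(H)|^2I_H(f)=\kappa(H)\int_{T\backslash T_m}\int_\fz
\bar f(tC_0t\exp H+z)\,|\det t|^{-2(m-1)}\,dz\,dt,
\end{equation}
where $\kappa$ is smooth near 0 and does not depend on $f$.

{\sc Step IV:} The estimate.

Let $\chi$ be a smooth non-decreasing function, equal to 0 near 0 and to 1 on
$[1,\infty)$. Apply (\ref{descent}) and (\ref{abel}) to
$$
f_n(\psi)=\Phi(\psi)\,|\det\psi|^{m+1}\chi(n|\det\psi|).
$$
The determinant of $tC_0t\exp H+z$ is $\det C_0\,(\det t)^2$, which does not
involve $H$. Hence $\partial$ differentiates only $\kappa$ and $\bar\Phi$. We
get
$$
I(f_n)\leq\text{const}\cdot\int|\det t|^4\,dt,
$$
the integral being over the part of $T\backslash T_m$ where $tC_0t$ lies in a
fixed bounded set, and the constant being independent of $n$. The torus
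$T\backslash T_m$ has coordinates $t_it_{m+1-i}$, $i\leq m/2$, together with
$t_{(m+1)/2}$ if $m$ is odd. They are bounded on the region of integration, and
their product is $\det t$. So the integral is finite. Letting $n\to\infty$,
monotone convergence completes the proof.

\subsection{A resolution of the class of $\vf|_W$}

Let $O_W\subseteq\Bil(W)$ be the $\GL(W)$-orbit of $\vf|_W$. Fix an equivariant
projective resolution $R$ of its closure which is an isomorphism over $O_W$
and for which $R\setminus O_W$ is a simple normal crossings divisor.

\begin{prop}
\label{klt} For some $k>0$ there is a rational $k$-canonical form $\eta$ on
$R$, without zeros or poles on $O_W$, such that
$$
g^*\eta=(\det g)^{-k(m+1)}\eta,\quad g\in\GL(W).
$$
Moreover, $(R,\Delta_R)$ is klt, where $\Delta_R=-\frac1k\dv\eta$.
\end{prop}

\noindent{\it Proof.} The determinant of $G(W)$ on the tangent space of $O_W$
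is an algebraic character of modulus 1, so it has finite order. Hence $O_W$ has
a non-zero invariant $k$-canonical form $\eta_0$ for some even $k$. Put
$\eta=\det(\psi+c\psi')^{k(m+1)/2}\eta_0$, with $c$ as in the last proof. Up to
a constant, $|\eta|^{2/k}$ is the measure appearing in Theorem \ref{integral}.
It is therefore finite on compact subsets of $R$. This forces all coefficients
of the normal crossings divisor $\Delta_R$ to be $<1$.

\section{A log Calabi--Yau model of the class of $\vf$}

\subsection{The variety $S$}

Our model is a collapsing of a homogeneous bundle in the sense of G. Kempf
\cite{Ke}, similar to those used for quivers in \cite{Re}.

The left and right orthogonals of $X_{\leq j}$ with respect to $\vf$ both equal
$X_{\leq j}^\perp=X\oplus W\oplus Y_{>j}$. Let $Q\subseteq\Gamma$ be the
parabolic subgroup preserving all $X_{\leq j}$ and $X_{\leq j}^\perp$, and
consider the $Q$-module
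$$
Z=\{\psi\in\Bil(V)\,|\,\psi(X_{\leq j},X_{\leq j}^\perp)=
\psi(X_{\leq j}^\perp,X_{\leq j})=0,\ 1\leq j\leq r\}.
$$
We regard $X_j$, $W$, $Y_j$ and $Y$ as subquotients of the $Q$-module $V$. A
form $\psi\in Z$ induces a form on $W$, as well as the pencil
$$
Av=\psi(-,v),\quad Bv=\psi(v,-),\quad v\in X,
$$
which belongs to $\cP$. This defines a surjection of $Q$-modules
$Z\to\cP\oplus\Bil(W)$. Put
$$
\tilde Z=Z\times_{\Bil(W)}R\cong\cP\times R\times\A^e,\qquad
S=\Gamma\times^Q\tilde Z,
$$
where $e=d^2+2md$. Then $S$ is smooth and irreducible, and the action of
$\Gamma$ gives a projective morphism $p:S\to\Bil(V)$. Let $\Omega$ be the
$\Gamma$-orbit of the point $[1,\vf]\in S$.

\begin{lem}
\label{open} We have $\Omega\cong\Gamma/(N\rtimes B_E)$, where $B_E$ is a Borel
subgroup of $E$. Moreover, $\Omega$ is open in $S$ and equals $p^{-1}(O)$. The
fibers of $\Omega\to O$ are isomorphic to $E/B_E$.
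\end{lem}

\noindent{\it Proof.} An isometry lies in $Q$ as soon as it preserves all
$X_{\leq j}$. So $G\cap Q=N\rtimes B_E$, by Theorem \ref{structure}(a).
Counting matrix entries we find
$$
\begin{aligned}
\dim Q&=m^2+(d+r)(m+d)+md+\sum_{i\leq j}\big((s_i+1)(s_j+1)+s_is_j\big),\\
\dim Z&=m^2+d^2+2md+2\sum_{i\leq j}s_i(s_j+1).
\end{aligned}
$$
As $\dim\tilde Z=\dim Z-\dim G(W)$, we get
$$
\dim Q-\dim\tilde Z=\dim G(W)+r(m+d)+\sum_{i\leq j}(s_j-s_i+1).
$$
By Theorem \ref{structure}(b) this is $\dim(N\rtimes B_E)$. Hence $\Omega$ is
open and dense in $S$. The map $\Omega\to O$ has fiber $E/B_E$ and is proper,
so $\Omega$ is also closed in $p^{-1}(O)$. The two are therefore equal.

\subsection{The canonical class of $S$}

A character $\chi$ of $Q$ defines a line bundle on $S$, whose sections are the
functions $h$ on $\Gamma\times\tilde Z$ satisfying
$h(gq^{-1},qz)=\chi(q)h(g,z)$. We denote its class by $\chi$ as well, and use
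additive notation. Characters of $\Gamma$ give the trivial class. A $Q$-stable
divisor or ideal on $\cP$ or $R$ induces one on $S$, for which we keep the same
symbol.

\begin{notn} Let $x_j$, $y_j$ and $\mu$ be the determinants of the $Q$-modules
$X_j$, $Y_j^*$ and $W$. Put
$$
x=\sum x_j,\quad y=\sum y_j,\quad\lambda_j=y_j-x_j,\quad
\omega_j=\lambda_1+\cdots+\lambda_j.
$$
Since $\det V=x+\mu-y$, we have $\mu\sim\lambda_1+\cdots+\lambda_r$.
\end{notn}

Formula (c) below has the same shape as the formula for the canonical class of
a space of quasi-maps to a flag variety; see \cite{GLe,BF}.

\begin{lem}
\label{classes} (a) $\dv D\sim x+\sum_j(s_j+1)\lambda_j$.

(b) $\fa_j$ is the base ideal of a finite dimensional linear system in the
class $\omega_j$.

(c) $-K_S\sim_\Q\Delta_R+\dv D+2\sum_{j<r}\omega_j$.
\end{lem}

\noindent{\it Proof.} (a) By Lemma \ref{resultant}(a), $D_j$ is a section of
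$(s_j+1)y_j-s_jx_j$.

(b) The maximal minors of $A_{\leq j}+tB_{\leq j}$ are the coordinates of a
vector $\gamma_t(z)\in\bigwedge^jX_{\leq j}\subseteq\bigwedge^jV$, and
$\gamma_t(qz)=\omega_j(q)\,q\gamma_t(z)$. The coordinates of $g\gamma_t(z)$, as
$t$ varies, span the required system.

(c) Let $Z_0$ be the kernel of $Z\to\Bil(W)$. The tangent bundle of $S$ is
filtered by the bundles induced from $Z_0$, from the tangent bundle of $R$, and
from $\mathfrak{gl}(V)/\mathrm{Lie}\,Q$. By Proposition \ref{klt}, the second
contributes $\Delta_R-(m+1)\mu$ to $-K_S$.

The module $\mathfrak{gl}(V)/\mathrm{Lie}\,Q$ is made up of
$$
\Hom(X,W),\ \Hom(X,Y),\ \Hom(W,Y),\ \Hom(X_i,X_j),\ \Hom(Y_i^*,Y_j^*)
\quad(i<j).
$$
The module $Z_0$ is made up of $Y^*\otimes Y^*$, two copies of $Y^*\otimes W^*$,
and two copies of $\Hom(X,Y^*)$ with the pieces $\Hom(X_i,Y_j^*)$, $i<j$,
removed. The sum of the two determinants is
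$$
(m+3d)(y-x)+ry+(r-2d)\mu-
\sum_{i<j}\big(x_i+x_j+s_j\lambda_i+(s_i+2)\lambda_j\big).
$$
The first three terms are together equivalent to $rx+(m+d+2r)\sum\lambda_j$.
The last sum equals $(r-1)x+\sum_j(d-s_j+2j-2)\lambda_j$. So the total is
equivalent to
$$
x+\sum_j\big((s_j+1)+(m+1)+2(r-j)\big)\lambda_j\sim
\dv D+(m+1)\mu+2\sum_{j<r}\omega_j,
$$
and (c) follows.

\subsection{Sections of the class $x$}

The class $x$ is the determinant of a tautological subbundle, so it has no
obvious sections. They come from the following rigidity property.

\begin{lem}
\label{rigid} Let $\psi\in Z$ induce $\vf|_W$ on $W$, and suppose its pencil is
admissible. Then $x$ has a global section on $S$ which does not vanish at
$[1,\psi]$.
\end{lem}

\noindent{\it Proof.} Let $P\supseteq Q$ be the stabilizer of
$X\subseteq X\oplus W$. Let $Z_P\supseteq Z$ be the space of forms for which $X$
and $X\oplus W$ are orthogonal on both sides. The map $p$ factors through the
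projective morphism
$$
p_P:S_P=\Gamma\times^PZ_P\to\Bil(V),
$$
and $x$ is the pull-back of a line bundle $L$ on $S_P$.

We claim that $[1,\psi]$ is an isolated point of its fiber under $p_P$. A
tangent vector to this fiber is represented by an endomorphism $u$ of $V$, with
components $u_1:X\to W$, $u_2:X\to Y$ and $u_3:W\to Y$, such that
$$
\psi(uv,w)+\psi(v,uw)=0
$$
whenever one of $v,w$ is in $X$ and the other is in $X\oplus W$. Taking both in
$X$ gives $u_2'A+B'u_2=0$. Together with its transpose this yields
$$
u_2'(A+tB)=-(B+tA)'u_2.
$$
Here $A+tB$ is surjective for $t\notin\Sigma$, and $(B+tA)'$ is injective for
$t\notin\Sigma^{-1}$. As $\Sigma\cap\Sigma^{-1}=\emptyset$, Lemma \ref{nohom}
gives $u_2=0$. The remaining conditions now read $u_3'A+Cu_1=0$ and
$u_3'B+C'u_1=0$, that is,
$$
u_3'(A+tB)=-(C+tC')u_1.
$$
As $\Sigma\cap\Lambda=\emptyset$, Lemma \ref{nohom} gives $u_1=0$ and $u_3=0$.
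This proves the claim.

Let $b:S_P\to\cA$ be the first map in the Stein factorization of $p_P$. The
variety $\cA$ is affine. By the claim and Zariski's main theorem, $b$ is an
isomorphism over a neighborhood of the image of $[1,\psi]$. The coherent sheaf
$b_*L$ is generated by its global sections, so one of them does not vanish at
$[1,\psi]$. We pull it back to $S$.

\subsection{The perturbed pair}

\begin{thm}
\label{CY} There is a $\Q$-divisor $\Delta$ on $S$, effective on $\Omega$, such
that $(S,\Delta)$ is klt and $K_S+\Delta\sim_\Q0$.
\end{thm}

\noindent{\it Proof.} If $r=0$ we take $\Delta=\Delta_R$. Let $r\geq1$ and put
$\Delta_0=\Delta_R+\Delta_\cP$. Locally over $\Gamma/Q$, the pair
$(S,\Delta_0)$ is the product of $(\cP,\Delta_\cP)$, of $(R,\Delta_R)$ and of a
smooth variety. The product of log resolutions of the factors is a log
resolution. By Propositions \ref{centers} and \ref{klt}, it follows that
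$(S,\Delta_0)$ is lc and that its lc centers are the sets
$$
\Gamma\times^Q({\mathcal C}\times R\times\A^e),
$$
with ${\mathcal C}$ an lc center of $(\cP,\Delta_\cP)$. Each of them lies in
$\{D=0\}$ and contains a point to which Lemma \ref{rigid} applies. The ideal
$\fa_r$ is trivial at such a point. The lemma also applies to $[1,\vf]$. Hence
the class $x$ contains a non-empty finite dimensional linear system whose base
ideal $\fc$ does not vanish identically on any lc center. We have shown that
\begin{equation}
\label{key} a(v,\Delta_0)=0\quad\Longrightarrow\quad v(D)>0\ \text{ and }\
v(\fa_r)=v(\fc)=0.
\end{equation}

For small rational $\epsilon>0$ consider
$$
\Delta_\epsilon=\Delta_R+(1-\epsilon)\dv D+
\sum_{j<r}\big(2-\epsilon(s_{j+1}-s_j)\big)\fa_j+\epsilon(s_r+1)\fa_r+
\epsilon\fc.
$$
Fix a log resolution of all the divisors and ideals appearing here. Only
finitely many valuations $v$ need be tested. If $a(v,\Delta_0)>0$ then
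$a(v,\Delta_\epsilon)>0$ for small $\epsilon$. If $a(v,\Delta_0)=0$ then
(\ref{key}) and $s_{j+1}\geq s_j$ give
$a(v,\Delta_\epsilon)\geq\epsilon v(D)>0$. So $(S,\Delta_\epsilon)$ is klt for
small $\epsilon$.

Replace each ideal in $\Delta_\epsilon$ by the average of sufficiently many
general members of its linear system. By Bertini's theorem on the log
resolution (cf. \cite[Proposition 9.2.26]{La}), the resulting $\Q$-divisor
$\Delta$ is still klt. It is effective on $\Omega$, since the support of
$\Delta_R$ does not meet $\Omega$. Summation by parts turns Lemma
\ref{classes}(a) into
$$
\dv D\sim x+(s_r+1)\omega_r-\sum_{j<r}(s_{j+1}-s_j)\omega_j.
$$
Thus the class of $\Delta$ does not depend on $\epsilon$, and by Lemma
\ref{classes}(c) it is $-K_S$.

\section{The invariants of $G(V)$}

We return to a general field $F$. In characteristic 0 we regard $G$ and $N$ as
algebraic groups over $F$, and take invariants in that sense. The following
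standard facts can be found in \cite{Gr}; see also \cite{Ar}.

\begin{itemize}
\item[(i)] If $H$ is a closed subgroup of $\Gamma$ and $\cX$ is an affine
$\Gamma$-variety, then
$$F[\cX]^H\cong(F[\Gamma/H]\otimes F[\cX])^\Gamma.$$
Hence $F[\cX]^H$ is finitely generated whenever $F[\Gamma/H]$ is.
\item[(ii)] Let $F$ be algebraically closed and $\Gamma/H$ quasi-affine. Then
$F[\Gamma/H]$ is finitely generated if and only if $H$ is the stabilizer of a
vector, in a finite dimensional rational $\Gamma$-module, whose orbit has
complement of codimension $\geq2$ in its closure.
\item[(iii)] A commutative $\C$-algebra with a rational action of a connected
reductive group is finitely generated if its invariants under a maximal
unipotent subgroup are.
\end{itemize}

\begin{thm}
\label{main} Let $(V,\vf)$ be any bilinear space over a field $F$ of
characteristic 0, and let $\cX$ be an affine $\GL(V)$-variety over $F$.

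(a) The algebras $F[\cX]^G$ and $F[\cX]^N$ are finitely generated.

(b) If $\cX$ has rational singularities, for instance if it is smooth, then so
does $F[\cX]^G$. In particular $F[\cX]^G$ is Cohen--Macaulay.
\end{thm}

\noindent{\it Proof.} Suppose first that $F=\C$. By Lemma \ref{open} and Theorem
\ref{CY}, the hypotheses of Theorem \ref{criterion} hold for $S$ and $\Omega$.
The fibers of $\Omega\to O$ are flag varieties, so $\C[\Gamma/G]=\C[\Omega]$.
This algebra is therefore finitely generated and has rational singularities.

Let $U_E$ be the unipotent radical of $B_E$. The algebra $(\C[\Gamma]^N)^{U_E}$
is the direct sum, over all characters of $B_E$, of the spaces of sections of
the corresponding line bundles on $\Omega=\Gamma/(N\rtimes B_E)$. It is finitely
generated by Theorem \ref{criterion}(b). By (iii), so is $\C[\Gamma/N]$.

In general, $\vf$ and its decomposition are defined over a finitely generated
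subfield of $F$, which embeds in $\C$. Taking invariants commutes with field
extensions. In characteristic 0, such extensions neither create nor destroy
finite generation or rational singularities. Hence $F[\Gamma/G]$ and
$F[\Gamma/N]$ are finitely generated, and the first has rational singularities.
Now (a) follows from (i), and (b) follows from (i) and Boutot's theorem
\cite{Bou}.

\medskip

In particular, the invariants of any number of vectors and covectors form a
finite free module over a graded polynomial subalgebra, and their Hilbert series
is a rational function.

\begin{thm}
\label{charp} For every $n$ there is a number $p_0(n)$ with the following
property. Let $F$ be algebraically closed of characteristic $>p_0(n)$, let
$(V,\vf)$ be any bilinear space of dimension $n$ over $F$, and let $\cX$ be an
affine $\GL(V)$-variety. Then $F[\cX]^G$ is finitely generated.
\end{thm}

\noindent{\it Proof.} Let $V=F^n$, and let $T_k(V)$ be the sum of $k$ copies of
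$\bigoplus_{a,b\leq k}V^{\otimes a}\otimes(V^*)^{\otimes b}$. Say that $\vf$ has
property $P_k$ if $G$ is the stabilizer in $\GL_n(F)$ of a vector of $T_k(V)$
whose orbit has complement of codimension $\geq2$ in its closure. In a
constructible family defined over $\Z$, the closures and dimensions of the fibers
vary constructibly. Hence $P_k$ is expressed by a first order formula in the
entries of $\vf$, the same for all algebraically closed fields.

In characteristic 0 every finite dimensional rational $\Gamma$-module embeds in
some $T_k(V)$. By Theorem \ref{main} and (ii), every form over an algebraically
closed field of characteristic 0 has some property $P_k$. Thus the axioms of
algebraically closed fields, the statements $p\neq0$ for all primes $p$, and the
negations of all $P_k(\vf)$ are jointly inconsistent. By the compactness theorem
finitely many of them are. So, outside finitely many characteristics, every form
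has some property $P_k$. The result follows from (ii) and (i).

\section{The group preserving two bilinear forms}

Theorem \ref{main} does not extend to systems of forms, even for the invariants
of a single vector.

\begin{thm}
\label{two} There are bilinear forms $\vf_1,\vf_2$ on a complex vector space $V$
such that $\C[V]^H$ is not finitely generated, where $H=G(\vf_1)\cap G(\vf_2)$.
\end{thm}

\noindent{\it Proof.} The examples of \cite{Na,Mu} provide a space $M_0$ and a
subspace $J\subseteq\End(M_0)$ with $J^2=0$ such that $\C[M_0]^{1+J}$ is not
finitely generated. Let $\cA=\C\oplus J$ and $M=\cA\oplus M_0\oplus\cA/J$. Since
$\cA$ is a direct summand of $M$, it is the commutant of $\End_\cA(M)$. Let
$b_1,\dots,b_k$ generate the latter algebra. Adding scalars, we may assume that
their spectra are pairwise disjoint. On $M^k$ let $b=b_1\oplus\cdots\oplus b_k$,
and let $c$ be the cyclic shift of the summands. An operator commuting with $b$ is
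block diagonal, and if it also commutes with $c$ its blocks are equal. So the
common centralizer of $b$ and $c$ in $\GL(M^k)$ is
$\cA^\times=\C^\times\times(1+J)$.

On $V=M^k\oplus(M^k)^*$ define
$$
\vf_1((v,\alpha),(w,\beta))=\alpha(w),\qquad
\vf_2((v,\alpha),(w,\beta))=\alpha(bw)+\beta(cv).
$$
The two summands of $V$ are the left and right radicals of $\vf_1$, so
$G(\vf_1)=\GL(M^k)$. Therefore $H=\cA^\times$. The $H$-module $V$ has a direct
summand $M_0\oplus\C_1\oplus\C_{-1}$, where $1+J$ acts trivially on $\C_{\pm1}$
and $\C^\times$ acts with weight $\pm1$. Restriction to
$M_0\times\{1\}\times\{1\}$ maps $\C[V]^H$ into $\C[M_0]^{1+J}$. It is onto,
because a homogeneous invariant $f$ of degree $l$ is the restriction of $fz^l$,
where $z$ is the coordinate on $\C_{-1}$. Hence $\C[V]^H$ is not finitely
generated.

\medskip

Two questions about a single form remain open. Our proof produces no list of
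generators, and the values of the form do not suffice: for the block of size 3,
the function $v_2(w_1+w_3)$ is an invariant of two vectors which is not a
combination of $\vf(v,w)$ and $\vf(w,v)$. We also do not know whether the
restriction on the characteristic in Theorem \ref{charp} can be removed.

\end{document}
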